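\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.]
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal A}
\newcommand{\Ab}{\bar{\mathcal A}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\Large\bf A short proof of edge rigidity and universality\\[.3em]
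for dense random regular graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1em}

\begin{abstract}
\noindent We give a new proof of He's theorems that, for $N^{2/3+\tau}\le d\le N/2$, the nontrivial extreme eigenvalues of a random $d$-regular graph on $N$ vertices are optimally rigid and fluctuate like those of the GOE. Both follow from one differential inequality along an interpolation between the graph and a Gaussian matrix. The proof uses no self-consistent equation, no relaxation estimate for Dyson Brownian motion, and no earlier result on the spectrum of regular graphs. The only random matrix inputs are rigidity and the edge limit for the GOE.
\end{abstract}

\section{Introduction}

Let $\A$ be the adjacency matrix of a graph chosen uniformly among the simple $d$-regular graphs on $[N]=\{1,\dots,N\}$, and let $d=\lambda_1\ge\dots\ge\lambda_N$ be its eigenvalues. Throughout we fix $\tau>0$, assume
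\begin{equation}\label{range}
N^{2/3+\tau}\le d\le N/2\,,
\end{equation}
and write $p:=d/N$ and $q:=\sqrt{d(N-d)/N}$. Thus $d/2\le q^2\le d$.

For fixed degree, Friedman \cite{Fri} proved that $\lambda_2$ and $|\lambda_N|$ are at most $2\sqrt{d-1}+o(1)$ with high probability, and Huang, McKenzie and Yau \cite{HMY} found their fluctuations. For growing degree, the bound $O(\sqrt d)$ was extended up to $d=N/2$ by Tikhomirov and Youssef \cite{TY}, and the Tracy--Widom law was proved for $N^{o(1)}\le d\le N^{1/3-o(1)}$ in \cite{BHKY20,HY}. The dense regime \eqref{range} was settled by He \cite[Theorems 1.1 and 1.3]{He}. We reprove both of these theorems. The first locates the extreme eigenvalues.

\begin{theorem}\label{thm:rig}
Assume \eqref{range}, and fix $k\ge2$ and $\varepsilon,D>0$. With probability $1-O(N^{-D})$,
\begin{align*}
\lambda_2,\dots,\lambda_k&=(2q-p)\big(1+O(N^{-2/3+\varepsilon})\big)\,,\\
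\lambda_N,\dots,\lambda_{N-k}&=(-2q-p)\big(1+O(N^{-2/3+\varepsilon})\big)\,.
\end{align*}
\end{theorem}

Since $2\sqrt{d-1}-2q$ is of order $pq$, it follows that the graph is Ramanujan with probability $1-O(N^{-D})$. For the second theorem, let $\mu_1\ge\dots\ge\mu_N$ be the eigenvalues of an $N\times N$ GOE matrix $W_0$, whose entries have variances $(1+\delta_{ab})/N$.

\begin{theorem}\label{thm:univ}
Assume \eqref{range} and fix $k\ge1$. As $N\to\infty$, uniformly in $s_1,r_1,\dots,s_k,r_k\in\R$,
\begin{multline*}
\PP\Big(N^{2/3}\Big(\frac{\lambda_{i+1}+p}{q}-2\Big)\ge s_i,\ N^{2/3}\Big(\frac{\lambda_{N-i+1}+p}{q}+2\Big)\ge r_i,\ 1\le i\le k\Big)\\
=\PP\Big(N^{2/3}(\mu_i-2)\ge s_i,\ N^{2/3}(\mu_{N-i+1}+2)\ge r_i,\ 1\le i\le k\Big)+o(1)\,.
\end{multline*}
\end{theorem}

The proof in \cite{He} has several stages. It establishes large deviation bounds for the entries of powers of $\A$, a local semicircle law, and a refined self-consistent equation at the edge, each by its own high moment expansion. Together with \cite{TY} these give rigidity. Universality then needs the edge relaxation of Dyson Brownian motion and a further comparison argument. More recently, Bourgade and Huang \cite{BH} showed that loop equations characterize the Airy point process, and used this to shorten the proof of universality for fixed degree. That route avoids Dyson Brownian motion, but the loop equations are verified using a local law for the graph.

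We instead interpolate all the way from a Gaussian matrix to the graph. Consider a smooth function of finitely many averages of Green function entries, at height $\eta$ above the edge or outside the spectrum. Proposition \ref{prop:main} shows that its expectation changes at a relative rate of about $(d\eta)^{-1/2}$. Under \eqref{range} this is small even slightly below $\eta=N^{-2/3}$. This one estimate gives the Green function bound that it requires as a hypothesis (by induction on $\eta$), then rigidity, and then universality.

Three observations keep its proof short. First, the mean and the mean square of a switching have exact matrix formulas, whose errors are controlled by the operator norm alone; these formulas also produce the shift $p$ and a sufficient bound on that norm. Second, reversibility removes the third order term of the Taylor expansion. Third, if the resolvent $G$ of a matrix $M$ is entrywise close to a scalar $m$, then $G+m^2M$ hardly changes under a switching. As a result the whole second order term is handled by one norm bound and one decoupling lemma.

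Several of the tools are borrowed. Switchings go back to McKay \cite{McK}. The constrained GOE, its description by switching matrices, and its comparison with the switching chain are due to Bauerschmidt, Huang, Knowles and Yau \cite{BHKY17,BHKY20}, who use them for short times and with a local law as input. The cubic term in the drift and the use of its sign appear in \cite[Sections 2 and 3]{He}, and Lemma \ref{lem:dec} is a version of the edge-by-edge replacement in \cite{BHKY20} and \cite[Section 6.3]{He}. Deducing a Green function bound from the Gaussian case, by interpolation and induction on scales, is the self-consistent comparison method of Knowles and Yin \cite{KY}. Our integration by parts is Stein's method of exchangeable pairs \cite{Stein}; for the gain of one order by symmetry see Fang and Koike \cite{FK}, and for Gaussian interpolation of sums of independent matrices see \cite{BvH,Tropp}. Proposition \ref{prop:norm} follows the argument of Mackey, Jordan, Chen, Farrell and Tropp \cite{MJCFT}. The passage from Green functions to eigenvalue counts is a variant of the one in \cite{EYY}. The threshold $N^{2/3}$ also arises in the direct comparison of Erd\H{o}s--R\'enyi graphs with the GOE \cite{EKYY}. We do not recover the bulk local law or the delocalization bound of \cite{He}, which our argument does not need.

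Section \ref{sec:sw} computes averages over switchings, and Section \ref{sec:dec} contains the decoupling lemma. The comparison estimate is proved in Section \ref{sec:comp}, and the two theorems are deduced in Section \ref{sec:edge}.

\subsection*{Conventions} We take $N$ large. An event holds \emph{with very high probability} if its complement has probability $O_D(N^{-D})$ for every $D$. We write $X\prec Y$, or $X=O_\prec(Y)$, if for each $\varepsilon>0$ we have $|X|\le N^\varepsilon Y$ with very high probability. Such statements are uniform in all parameters that are not declared fixed. For matrices, $O(\cdot)$ refers to the operator norm $\|\cdot\|$ unless we say otherwise, $\circ$ is the entrywise product, and $M_{uv}:=u^*Mv$ for real vectors $u,v$. The standard basis is $\e_1,\dots,\e_N$. We set $\e:=N^{-1/2}\sum_a\e_a$, $J:=N\e\e^*$ and $P:=I-\e\e^*$.

\section{Local switchings}\label{sec:sw}

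Define
\[
H:=q^{-1}(\A+p)P\,,\qquad \Lambda:=1+\|H\|\,.
\]
The eigenvalues of $H$ are $0$ and $(\lambda_i+p)/q$ for $i\ge2$. Its entries are $O(1/q)$, and $\Lambda=O(\sqrt d)$. Let $\Ab:=J-I-\A$ be the adjacency matrix of the complement, and put $T:=\A/p$ and $\bar T:=\Ab/(1-p)$. All these matrices commute, and
\begin{equation}\label{T}
\sum_yT_{xy}=N\,,\qquad 0\le T_{xy}\le 1/p\,,\qquad 0\le\bar T_{xy}\le2\,.
\end{equation}
For $\sigma=(i,j,k,l)\in[N]^4$ set
\[
u:=\e_i-\e_k\,,\quad v:=\e_j-\e_l\,,\quad \xi\equiv\xi_\sigma:=uv^*+vu^*\,,\quad w\equiv w_\sigma:=T_{ij}\bar T_{jk}T_{kl}\bar T_{li}\,.
\]
We denote by $\av{\cdot}:=N^{-4}\sum_\sigma$ the average over $\sigma$.

If $w_\sigma\ne0$, then $i,j,k,l$ are distinct, and $\A-\xi_\sigma$ is the $d$-regular graph obtained by replacing the edges $ij,kl$ with $jk,li$. This \emph{switching} changes $H$ into $H-\xi_\sigma/q$. It is a bijection from $\{w_\sigma\neq0\}$ onto $\{w_{\sigma^+}\ne0\}$, where $\sigma^+:=(j,k,l,i)$. Hence, for any function $K$ of the graph,
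\begin{equation}\label{switch}
\E\, w_\sigma K(\A-\xi_\sigma)=\E\, w_{\sigma^+}K(\A)\,.
\end{equation}
As $\xi_{\sigma^+}=-\xi_\sigma$, we also have, for any function $\Phi$,
\begin{equation}\label{rev}
\E\av{w\,\Phi(\A-\xi,-\xi)}=\E\av{w\,\Phi(\A,\xi)}\,.
\end{equation}

\begin{lemma}\label{lem:av}
Every $d$-regular graph satisfies
\begin{gather}
\frac{Nq}4\av{w\xi}=H+\frac{H^3}N+O\Big(\frac{\Lambda^2}N\Big)\,,\label{drift}\\
\frac N8\av{w\xi^2}=P+O\Big(\frac{\Lambda^4}N\Big)\,,\qquad \Big\|\frac N8\av{w\xi^2}\Big\|\le4\,,\label{var}
\end{gather}
and, for all $x,y$,
\begin{equation}\label{paths}
N^{-2}(T\bar TT)_{xy}=1+O(\Lambda^3/q)\,,\qquad N^{-2}(\bar TT\bar T)_{xy}=1+O(\Lambda^3/q)\,.
\end{equation}
\end{lemma}

\begin{proof}
For a symmetric matrix $M$ let
\[
\cL(M):=\frac12\sum_{ik}M_{ik}(\e_i-\e_k)(\e_i-\e_k)^*=\operatorname{diag}\Big(\sum_kM_{ik}\Big)-M\,,
\]
so that $\|\cL(M)\|\le2\max_i\sum_k|M_{ik}|$. Write
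\[
S:=\A\Ab=c_0J-B\,,\qquad c_0:=q^2-p\,,\qquad B:=(\A^2+\A)P\,.
\]
Since $\A P=qH-pP$, we have $\|B\|=O(q^2\Lambda^2)$ and $\A B=q^3H^3+O(q^2\Lambda^2)$. Moreover $\cL(J)=NP$, $\cL(\A)=(d-\A)P$ and $\cL(B)=-B$. From $\sum_kB_{ik}^2\le\|B\|^2$ we get $\|\cL(\A\circ B)\|\le2\sqrt d\,\|B\|$ and $\|\cL(B\circ B)\|\le2\|B\|^2$.

Let $\chi:=\A_{ij}\Ab_{jk}\A_{kl}\Ab_{li}$, so that $\av{w\,\cdot}=N^{-2}q^{-4}\sum_\sigma\chi\,(\cdot)$. For fixed $i,k$,
\[
\sum_{jl}\chi=S_{ik}^2\,,\qquad
\sum_{jl}\chi v=S_{ik}\sum_j(\A_{ij}\Ab_{jk}-\A_{kj}\Ab_{ji})\e_j=S_{ik}(\A u+\A_{ik}u)\,.
\]
Multiply the second identity by $u^*$, sum over $i,k$, and add the transpose. This gives
\begin{align*}
\frac14\sum_\sigma\chi\xi=\A\cL(S)+\cL(\A\circ S)&=c_0NqH+\A B-c_0\A P-\cL(\A\circ B)\\
&=Nq^3H+q^3H^3+O(q^3\Lambda^2)\,,
\end{align*}
which is \eqref{drift}. When $\chi=1$ we have $\xi^2=2uu^*+2vv^*$. So the first identity and its analogue $\sum_{ik}\chi=S_{jl}^2$ give
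\[
\frac18\sum_\sigma\chi\xi^2=\cL(S\circ S)=c_0^2NP+2c_0B+\cL(B\circ B)=Nq^4P+O(q^4\Lambda^4)\,.
\]
Also $0\le\cL(S\circ S)\le d^2NP$ as quadratic forms, because $0\le S_{ik}\le d$. This proves \eqref{var}. Finally, \eqref{paths} follows from $T\e=N\e$, $\bar T\e=(N+O(1))\e$, $\|TP\|=O(N\Lambda/q)$ and $\|\bar TP\|=O(q\Lambda)$.
\end{proof}

\begin{proposition}\label{prop:norm}
We have $\Lambda\prec1$.
\end{proposition}

\begin{proof}
Fix an integer $r\ge1$. Real symmetric matrices $X,Y$ satisfy
\[
\tr (X-Y)(X^{2r-1}-Y^{2r-1})\le r\tr (X-Y)^2(X^{2r-2}+Y^{2r-2})\,.
\]
For scalars this follows from the convexity of $x^{2r-2}$. The matrix case is the sum of the scalar inequalities over pairs of eigenvalues of $X$ and $Y$, weighted by the squared inner products of the eigenvectors. Take $X=H$ and $Y=H-\xi/q$. Using \eqref{rev} in both steps,
\[
\E\av{w\tr\xi H^{2r-1}}=\frac12\E\av{w\tr\xi(X^{2r-1}-Y^{2r-1})}\le\frac rq\,\E\av{w\tr\xi^2H^{2r-2}}\,.
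\]
Multiply by $Nq/4$ and insert \eqref{drift} and \eqref{var}. Since $\tr H^{2r+2}\ge0$ and $\Lambda^2/N=O(1)$,
\[
\E\tr H^{2r}\le C\,\E\tr|H|^{2r-1}+8r\,\E\tr H^{2r-2}\,.
\]
Young's inequality gives $\E\tr H^{2r}=O_r(N)$, and Markov's inequality concludes the proof.
\end{proof}

\section{Switching weights: decoupling}\label{sec:dec}

We show that the weight $w$ can be replaced by $1$ against any quantity that is stable under switchings. If $\sigma=(i,j,k,l)$ has distinct entries, we call $(i,j),(j,k),(k,l),(l,i)$ its \emph{sides}. We say that $\sigma'=(x,y,x',y')$ is \emph{attached} to such a $\sigma$ if $(x,y)$ is a side of $\sigma$ and $x',y'\notin\sigma$. Among the pairs of vertices of $\sigma$, the switching $\sigma'$ then changes only $xy$. Given numbers $\kappa_1,\dots,\kappa_N$, we write $\kappa(\sigma):=\kappa_i+\kappa_j+\kappa_k+\kappa_l$ and $\bar\kappa:=N^{-1}\sum_x\kappa_x$.

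\begin{lemma}\label{lem:dec}
Let $K_\sigma$ and $\kappa_x\ge0$ be functions of the graph. Suppose that for every graph
\[
|K_\sigma|\le\kappa(\sigma)\qquad\text{and}\qquad|K_\sigma(\A-\xi_{\sigma'})-K_\sigma(\A)|\le q^{-1}\big(\kappa(\sigma)+\kappa(\sigma')\big)\,,
\]
the first for all $\sigma$, and the second whenever $\sigma'$ is attached to $\sigma$ and $w_{\sigma'}\ne0$. Here $\kappa$ is evaluated at $\A$. Then
\[
|\E\av{(w-1)K}|\le Cq^{-1}\,\E\Lambda^3\bar\kappa\,.
\]
\end{lemma}

\begin{proof}
Tuples with a repeated index have $w=0$ and contribute $O(N^{-1}\E\bar\kappa)$. For the others, write
\[
w-1=(T_{ij}-1)T_{kl}\bar T_{jk}\bar T_{li}+(T_{kl}-1)\bar T_{jk}\bar T_{li}+(\bar T_{jk}-1)\bar T_{li}+(\bar T_{li}-1)\,.
\]
For $x\ne y$ we have $T_{xy}-1=(1-p)(T_{xy}-\bar T_{xy})$ and $\bar T_{xy}-1=-p(T_{xy}-\bar T_{xy})$. So, up to a constant of modulus at most one, each of the four terms is $(T_{xy}-\bar T_{xy})M$, where $(x,y)$ is a side and $M$ depends only on the other sides. Also $0\le M\le4(1+T_{\hat x\hat y})$, where $(\hat x,\hat y)$ is the side opposite to $(x,y)$.

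An attached switching $\sigma'=(x,y,x',y')$ leaves $M$ unchanged, so \eqref{switch} gives
\begin{equation}\label{oneedge}
\E(w_{\sigma'}-w_{\sigma'^+})MK_\sigma=\E\, w_{\sigma'}M\big(K_\sigma(\A)-K_\sigma(\A-\xi_{\sigma'})\big)\,.
\end{equation}
We apply $N^{-2}\sum_{x',y'\notin\sigma}$ to this identity. On the left, \eqref{paths} yields
\[
N^{-2}\sum_{x',y'\notin\sigma}w_{\sigma'}=T_{xy}\big(1+O(\Lambda^3/q)\big)\,,\qquad
N^{-2}\sum_{x',y'\notin\sigma}w_{\sigma'^+}=\bar T_{xy}\big(1+O(\Lambda^3/q)\big)\,,
\]
since by \eqref{T} the excluded values of $x',y'$ alter the brackets by $O(1/d)$. On the right we use $w_{\sigma'}\le4T_{xy}T_{x'y'}$ and the row sums in \eqref{T}. We obtain
\[
|\E(T_{xy}-\bar T_{xy})MK_\sigma|\le Cq^{-1}\,\E\Lambda^3(1+T_{xy})(1+T_{\hat x\hat y})\big(\kappa(\sigma)+\bar\kappa\big)\,.
\]
By \eqref{T} again, the average of the right side over $\sigma$ is $O(q^{-1}\E\Lambda^3\bar\kappa)$.
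\end{proof}

\section{Green function and comparison with the GOE}\label{sec:comp}

Let $W:=PW_0P$, with $W_0$ independent of $\A$. Since $\av{uu^*}=\av{vv^*}=2P/N$, every symmetric $M$ satisfies
\begin{equation}\label{frame}
\frac N8\av{M_{uv}\xi}=\frac1NPMP\,.
\end{equation}
Hence $\frac N8\av{(\tr M\xi)^2}=\frac2N\tr(PMP)^2=\E(\tr MW)^2$ for deterministic $M$. So, with independent standard Gaussians $g_\sigma$,
\begin{equation}\label{gauss}
W\overset{d}=(8N^3)^{-1/2}\sum_\sigma g_\sigma\xi_\sigma\,,\qquad\text{and}\qquad\frac N8\av{\xi^2}=\E W^2=P\,.
\end{equation}
For $\theta\in[0,\pi/2]$ define
\[
H_\theta:=\sin\theta\,H+\cos\theta\,W\,,\qquad G\equiv G(z):=(H_\theta-z)^{-1}\,.
\]

Let $\delta>0$ be a small constant. Let $\eta\in[N^{-2/3-\delta},1]$ and $\psi:=\sqrt\eta$. A deterministic compact set $\cZ$ of pairs $(z,m)$, with $\im z=\eta$ and $m\in[-1,1]$, is \emph{admissible} if
\begin{equation}\label{adm}
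\sup_{(z,m)\in\cZ}\max_{ab}|G_{ab}(z)-m\delta_{ab}|\le N^\delta\psi
\end{equation}
holds with very high probability, uniformly in $\theta$. An \emph{observable} on $\cZ$ is a function of $H_\theta$ of the form
\begin{equation}\label{obs}
Y=\psi^{-1}\re\int\big(G(z)-m+m^2H_\theta\big)_{ab}\,\dd\nu(a,b,z,m)\,,
\end{equation}
where $\nu$ is a deterministic complex measure on $[N]^2\times\cZ$, independent of $\theta$, of total variation at most $1$. Set $\zeta:=N^{-\tau/10}$. For $f\in C^4(\R^n)$, let $f^*(y)$ be the largest modulus of a partial derivative of $f$ of order $1,2,3$ or $4$ on the cube $y+[-\zeta,\zeta]^n$.

\begin{proposition}\label{prop:main}
There is $\delta=\delta(\tau)\in(0,\tau)$ with the following property. Fix $n,r,D$. Let $\mathbf Y=(Y_1,\dots,Y_n)$ be observables on an admissible set. Let $f\in C^4(\R^n)$ and its derivatives up to order four be $O((N+|y|)^r)$. Then, uniformly in $\theta$,
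\[
\Big|\frac{\dd}{\dd\theta}\E f(\mathbf Y(H_\theta))\Big|\le\zeta^4\,\E f^*(\mathbf Y(H_\theta))+O(N^{-D})\,.
\]
\end{proposition}

We fix this $\delta$ from now on, and use the proposition through the following consequence.

\begin{corollary}\label{cor:transfer}
Consider observables on an admissible set.
\begin{enumerate}
\item[(i)] Let $y_0\in[-N,N]$ be deterministic. If $Y(W)\le y_0$ with very high probability, then $Y(H_\theta)\le y_0+1/4$ with very high probability, uniformly in $\theta$.
\item[(ii)] If $f$ is a fixed smooth function with bounded derivatives, then $\E f(\mathbf Y(H))-\E f(\mathbf Y(W))\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (ii) follows by integrating in $\theta$. For (i), take $f(y)=(y-y_0)_+^r$ with $r\ge5$. Then $f^*\le C_r\zeta^{-4}(f+\zeta^r)$, and $\E f(Y(W))=O(N^{-D})$ for every $D$. Gr\"onwall's inequality gives $\E f(Y(H_\theta))=O_r(\zeta^r)$. Now apply Markov's inequality with $r$ large.
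\end{proof}

The rest of this section proves Proposition \ref{prop:main}. Fix $\theta$, and abbreviate $F:=f(\mathbf Y)$ and $f^*:=f^*(\mathbf Y(H_\theta))$. Let $\partial_M$ be the derivative in the direction of a matrix $M$, and $\partial_\sigma:=\partial_{\xi_\sigma}$. A switching changes $H_\theta$ into $H_\theta-\beta\xi_\sigma$, where $\beta:=q^{-1}\sin\theta$.

Let $\Omega$ be the event that \eqref{adm} holds and $\Lambda\le N^\delta$. We write $X\lesssim X'$ if $|X|\le N^{C\delta}X'$ on $\Omega$, with $C$ an absolute constant. We call a term \emph{negligible} if it is at most
\[
N^{C\delta}(q\psi)^{-1}\,\E f^*+O(N^{-D})
\]
in modulus. By \eqref{range}, $q\psi\ge\frac12N^{(\tau-\delta)/2}\geq1$. It therefore suffices to show that $\frac{\dd}{\dd\theta}\E F$ is negligible, and to take $\delta$ small. Every quantity below is bounded, for all graphs, by a fixed power of $N+\|W\|$. Since $\Omega$ holds with very high probability, its complement contributes $O(N^{-D})$ to each expectation.

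\subsection{Estimates of the derivatives} For a point $(a,b,z,m)$ put $\gamma_x:=|G_{ax}|+|G_{bx}|+\delta_{ax}+\delta_{bx}$. As $m$ is real, the Ward identity and \eqref{adm} give $\sum_x|G_{ax}|^2=\im G_{aa}/\eta\lesssim1/\psi$. Consequently, for any matrix $R$,
\begin{equation}\label{op}
|(GRG)_{ab}|+|R_{ab}|\lesssim\|R\|/\psi\,,
\end{equation}
and $\sum_x\gamma_x^2\lesssim1/\psi$. Moreover $\gamma_x\lesssim1$, and $\gamma_x\lesssim\psi$ for $x\ne a,b$, so that $\sum_x\gamma_x^3\lesssim1$. Let $\nu_\alpha$ be the measure defining $Y_\alpha$, and set
\[
\rho_x:=\Big(\sum_{\alpha=1}^n\int\gamma_x^2\,\dd|\nu_\alpha|\Big)^{1/2}\,,\qquad\kappa_x:=\rho_x^2+\rho_x^3/\psi\,.
\]
By H\"older's inequality,
\begin{equation}\label{kappa}
\rho_x\lesssim1\,,\qquad N\bar\kappa\lesssim1/\psi\,.
\end{equation}

Now take any $\sigma,\sigma'\in[N]^4$ and put $\rho:=\max_{x\in\sigma\cup\sigma'}\rho_x$. For $0\le h\le1/q$, let $\tilde G$ be the resolvent of $\tilde H:=H_\theta-h\xi_{\sigma'}$. The identity $\tilde G=G+hG\xi_{\sigma'}\tilde G$ first gives $\max_{xy}|\tilde G_{xy}|\lesssim1$, and then
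\begin{equation}\label{pert}
\tilde G_{xy}-G_{xy}\lesssim q^{-1}\max_{x'\in\sigma'}|G_{xx'}|\,,\qquad
(\tilde G-m)_{xy}\lesssim\psi\,,\qquad
(\tilde G-G-hm^2\xi_{\sigma'})_{xy}\lesssim\psi/q\,.
\end{equation}
Let each $\partial$ stand for either $\partial_\sigma$ or $\partial_{\sigma'}$. We claim that, at $\tilde H$,
\begin{equation}\label{der}
\partial Y_\alpha\lesssim\rho\,,\qquad\partial^jY_\alpha\lesssim\rho^2/\psi\quad(j=2,3,4)\,.
\end{equation}
Indeed, the first derivative in a direction $\xi$ of the matrix in \eqref{obs} is
\[
-\tilde G\xi\tilde G+m^2\xi=-(\tilde G-m)\xi\tilde G-m\xi(\tilde G-m)\,.
\]
By \eqref{pert} its $(a,b)$ entry is $\lesssim\psi\max_{x\in\sigma\cup\sigma'}\gamma_x$. The higher derivatives are sums of boundedly many products $\pm\tilde G_{ax}\cdots\tilde G_{yb}$ with $x,y\in\sigma\cup\sigma'$, and each product is $\lesssim\max_{x\in\sigma\cup\sigma'}\gamma_x^2$. Integrating against $\nu_\alpha$ proves \eqref{der}.

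In particular $Y_\alpha(\tilde H)-Y_\alpha(H_\theta)\lesssim1/q$, so on $\Omega$ this difference is smaller than $\zeta$. Thus $f^*$ bounds the derivatives of $f$ of orders one to four at $\mathbf Y(\tilde H)$.

\subsection{Integration by parts} The trapezoidal rule gives
\begin{equation}\label{trap}
\partial_\sigma F(H_\theta)-\partial_\sigma F(H_\theta-\beta\xi)=\frac\beta2\big(\partial_\sigma^2F(H_\theta)+\partial_\sigma^2F(H_\theta-\beta\xi)\big)+O(q^{-3}\mathcal M_\sigma)\,,
\end{equation}
where $\mathcal M_\sigma:=\sup_{0\le h\le\beta}|\partial_\sigma^4F(H_\theta-h\xi)|$. By the chain rule and \eqref{der} with $\sigma'=\sigma$,
\[
\mathcal M_\sigma\lesssim f^*\big(\rho^2/\psi+\rho^4/\psi^2\big)\lesssim f^*\kappa(\sigma)/\psi\,.
\]
As $w\le4T_{ij}T_{kl}$, \eqref{T} and \eqref{kappa} give $Nq^{-2}\av{w\mathcal M}\lesssim f^*(q\psi)^{-2}$.

Apply $\frac{Nq}8\E\av{w\,\cdot}$ to \eqref{trap}. By \eqref{rev}, used conditionally on $W$, the two terms on the left contribute equally, and so do the two second derivatives. Hence
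\[
\frac{Nq}4\E\av{w\,\partial_\sigma F}=\sin\theta\,\frac N8\E\av{w\,\partial_\sigma^2F}+\text{negligible}\,,
\]
with everything now evaluated at $H_\theta$. By \eqref{drift} the left side is $\E\partial_HF+\E\partial_RF$ with $\|R\|\lesssim1/N$. By \eqref{op}, $\partial_RF\lesssim f^*/(N\psi^2)\le f^*(q\psi)^{-2}$. On the other hand, \eqref{gauss} and Gaussian integration by parts give $\E\partial_WF=\cos\theta\,\frac N8\E\av{\partial_\sigma^2F}$. Therefore
\begin{equation}\label{reduced}
\frac{\dd}{\dd\theta}\E F=\cos\theta\,\E\partial_HF-\sin\theta\,\E\partial_WF=\sin\theta\cos\theta\,\frac N8\E\av{(w-1)\partial_\sigma^2F}+\text{negligible}\,.
\end{equation}

\subsection{Estimate of the second order term} We have $\partial_\sigma^2G=2G\xi G\xi G$. For symmetric $M$ we have $\xi M\xi=M_{vv}uu^*+M_{uu}vv^*+M_{uv}\xi$. So we can split $\xi G\xi=\Xi_\sigma+\Theta_\sigma$, where
\begin{align*}
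\Xi_\sigma&:=m\xi^2-m^2\beta\A_{uv}\xi\,,\\
\Theta_\sigma&:=(G-m)_{vv}\,uu^*+(G-m)_{uu}\,vv^*+(G-m+m^2\beta\A)_{uv}\,\xi\,.
\end{align*}
Writing $f_\alpha,f_{\alpha\alpha'}$ for the partial derivatives of $f$ at $\mathbf Y$, we get $\partial_\sigma^2F=U_\sigma+K_\sigma$, with
\begin{align*}
U_\sigma&:=\frac2\psi\sum_\alpha f_\alpha\re\int(G\Xi_\sigma G)_{ab}\,\dd\nu_\alpha\,,\\
K_\sigma&:=\frac2\psi\sum_\alpha f_\alpha\re\int(G\Theta_\sigma G)_{ab}\,\dd\nu_\alpha+\sum_{\alpha\alpha'}f_{\alpha\alpha'}\,\partial_\sigma Y_\alpha\,\partial_\sigma Y_{\alpha'}\,.
\end{align*}

\emph{The term $U$.} If $w\ne0$ then $\A_{uv}=2$. By \eqref{frame} and \eqref{gauss},
\[
\frac N8\av{(w-1)\Xi}=m\Big(\frac N8\av{w\xi^2}-P\Big)-m^2\beta\Big(\frac N4\av{w\xi}-\frac{\A P}N\Big)\,.
\]
By Lemma \ref{lem:av} the norm of this matrix is $\lesssim q^{-2}$. So \eqref{op} gives $N\av{(w-1)U}\lesssim f^*(q\psi)^{-2}$, and the contribution of $U$ to \eqref{reduced} is negligible.

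\emph{The term $K$.} We check the hypotheses of Lemma \ref{lem:dec}. The three scalar coefficients in $\Theta_\sigma$ are $\lesssim\psi$. Under a switching $\sigma'$ attached to $\sigma$, each of them changes by $\lesssim\psi/q$. To see this, recall from \eqref{pert} that $G$ changes by $\beta m^2\xi_{\sigma'}$, up to entries $\lesssim\psi/q$. In the third coefficient this is cancelled by the change of $m^2\beta\A$. In the first two it does not appear, because $\xi_{\sigma'}$ vanishes on the diagonal and on the pairs $ik$ and $jl$.

Combining this with \eqref{pert} and \eqref{der}, we obtain the following bounds in the sense of $\lesssim$. The middle column holds for every $\sigma$ and $\sigma'$, in particular for $\sigma'=\sigma$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{factor}&\text{size, before or after switching}&\text{change under an attached }\sigma'\\ \hline
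f_\alpha,\ f_{\alpha\alpha'}&f^*&f^*/q\\
\psi^{-1}\int(G\Theta_\sigma G)_{ab}\,\dd\nu_\alpha&\rho^2&\rho^2/q\\
\partial_\sigma Y_\alpha&\rho&\rho^2/(q\psi)
\end{array}
\]
Hence $K_\sigma\lesssim f^*\kappa(\sigma)$, and
\[
K_\sigma(\A-\xi_{\sigma'})-K_\sigma(\A)\lesssim q^{-1}f^*\big(\rho^2+\rho^3/\psi\big)\le q^{-1}f^*\big(\kappa(\sigma)+\kappa(\sigma')\big)\,.
\]
These bounds require $\Omega$ only for the graph before the switching. We apply Lemma \ref{lem:dec} conditionally on $W$. As weights we take $N^{C\delta}f^*\kappa_x$ on $\Omega$, and a fixed power of $N+\|W\|$ off $\Omega$. With \eqref{kappa} we get
\[
N|\E\av{(w-1)K}|\le N^{C\delta}(q\psi)^{-1}\,\E f^*+O(N^{-D})\,.
\]
Thus \eqref{reduced} is negligible, and Proposition \ref{prop:main} is proved.\qed

\section{Edge rigidity and universality}\label{sec:edge}

Let $\varrho_{\rm sc}(x):=\frac1{2\pi}\sqrt{(4-x^2)_+}$ and $m(z):=\int\frac{\varrho_{\rm sc}(x)}{x-z}\dd x$. For real $E$ with $|E|\ge2$ we have $m(E)\in[-1,1]$ and $m(E+\ii\eta)=m(E)+O(\sqrt\eta)$.

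The restriction of $W$ to $\e^\perp$ is a GOE matrix of size $N-1$ with variances $(1+\delta_{ab})/N$. Denote its eigenvalues by $\omega_1\ge\dots\ge\omega_{N-1}$. We use two known facts about the GOE. Part (i) below is the Gaussian case of \cite[Theorems 2.1(iii) and 2.2]{EYY}. Part (ii) is in \cite{TW} for $i=1$ and in \cite{Dieng} for general $i$.

\begin{theorem}\label{thm:goe}
(i) We have $(\|W\|-2)_+\prec N^{-2/3}$ and
\[
\sup_{x\in\R}\Big|\#\{i:\omega_i\le x\}-(N-1)\int_{-\infty}^x\varrho_{\rm sc}\Big|\prec1\,.
\]
(ii) For fixed $i$, the variable $N^{2/3}(\mu_i-2)$ converges in law, and the limit has no atoms.
\end{theorem}

\subsection{The Green function at the edge and outside the spectrum} For $|E|\ge2$ put $\Psi_E(z):=\max_{ab}|G_{ab}(z)-m(E)\delta_{ab}|$. We have the deterministic bound
\begin{equation}\label{step}
\Psi_E(E+x+\ii\eta)\le7\,\frac\ell\eta\,\Psi_E(E+\ii\ell)\qquad(0<\eta\le\ell,\ |x|\le\ell)\,.
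\end{equation}
Indeed, let $z=E+x+\ii\eta$ and $z_0=E+\ii\ell$. Then $G(z)-G(z_0)=(z-z_0)G(z)G(z_0)$ and $|z-z_0|\le2\ell$. This gives $\|G(z)\e_a\|\le(3\ell/\eta)\|G(z_0)\e_a\|$. Also $\|G(z_0)\e_a\|^2=\im G_{aa}(z_0)/\ell\le\Psi_E(z_0)/\ell$. So $|G_{ab}(z)-G_{ab}(z_0)|\le6(\ell/\eta)\Psi_E(z_0)$ by Cauchy--Schwarz.

\begin{proposition}\label{prop:local}
We have $\Psi_E(E+\ii\eta)\prec\sqrt\eta$, uniformly in $\theta$, $|E|\ge2$ and $N^{-2/3}\le\eta\le1$.
\end{proposition}

\begin{proof}
Let $z=E+\ii\eta$, and note that $(N\eta)^{-1}\le\sqrt\eta$.

(i) Suppose that $\theta=0$, and let $m_W:=\frac1{N-1}\sum_i(\omega_i-z)^{-1}$. Theorem \ref{thm:goe}(i) and an integration by parts give $m_W-m(z)\prec(N\eta)^{-1}$. Hence $m_W-m(E)\prec\sqrt\eta$. Let $y\perp\e$ be a deterministic unit vector. By orthogonal invariance, its coordinates in the eigenbasis can be represented as $g/\|g\|$, where $g$ is a standard Gaussian vector in $\R^{N-1}$ independent of the $\omega_i$. The moment bounds for sums of independent centred variables then give
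\[
G_{yy}-m_W=\frac1{\|g\|^2}\sum_i(g_i^2-1)\Big(\frac1{\omega_i-z}-m_W\Big)\prec\frac1N\Big(\sum_i\frac1{|\omega_i-z|^2}\Big)^{1/2}\le\Big(\frac{\im m_W}{N\eta}\Big)^{1/2}\prec\sqrt\eta\,.
\]
The claim follows by polarization, since $G=PGP-z^{-1}\e\e^*$.

(ii) For general $\theta$ the claim is trivial at $\eta=1$. Suppose that it holds at height $\ell$, and let $\eta\ge N^{-2/3}$ lie in $[N^{-\delta/2}\ell,\ell]$. By \eqref{step}, $\Psi_E(z)\prec N^{3\delta/4}\sqrt\eta$, so the set $\{(z,m(E))\}$ is admissible. Consider the observables whose measure $\nu$ is a point mass of weight $\pm1$ or $\pm\ii$. The entries of $H_\theta$ are $O_\prec(1/q)$, so the term $m^2H_\theta$ contributes $O_\prec(1)$ to \eqref{obs}. By (i), these observables are $O_\prec(1)$ at $\theta=0$. By Corollary \ref{cor:transfer}(i) with $y_0=N^\varepsilon$, they are $O_\prec(1)$ for every $\theta$. A union bound over $a,b$ proves the claim at height $\eta$. We reach $\eta=N^{-2/3}$ in $O(1/\delta)$ steps.
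\end{proof}

From now on let $\eta:=N^{-2/3-\delta/4}$ and $\ell:=N^{-2/3+\delta/4}$. By \eqref{step} and Proposition \ref{prop:local}, the set
\[
\cZ_E:=\{(E+x+\ii\eta,\,m(E)):|x|\le\ell\}
\]
is admissible, uniformly in $|E|\ge2$. So is $\cZ_2\cup\cZ_{-2}$. Fix $\varepsilon\in(0,\delta/10)$ and put $L:=N^\varepsilon$.

\begin{lemma}\label{lem:count}
Let $|E|\ge2$. Let $\phi\in C^2(\R)$ be real and supported in $[-L,L]$, with $\|\phi\|_\infty+\|\phi''\|_\infty=O(1)$. There is an observable $Y$ on $\cZ_E$ such that
\[
Y(H_\theta)=\tr\phi\big(N^{2/3}(H_\theta-E)\big)+O_\prec(N^{-\delta/20})\,.
\]
\end{lemma}

\begin{proof}
Take
\[
Y:=\frac1\pi\int\phi(N^{2/3}x)\,\im\tr G(E+x+\ii\eta)\,\dd x\,.
\]
Since $m(E)$ and $H_\theta$ are real, $Y$ has the form \eqref{obs}. The total variation of its measure is $O(\sqrt\eta\,N^{1/3}L)=O(N^{\varepsilon-\delta/8})$, which is less than $1$.

Let $x_1,\dots,x_N$ be the eigenvalues of $N^{2/3}(H_\theta-E)$. Then $Y=\sum_i\phi_h(x_i)$, where $h:=N^{-\delta/4}$ and $\phi_h$ is the convolution of $\phi$ with $\frac h{\pi(y^2+h^2)}$. From $\phi(x+y)+\phi(x-y)-2\phi(x)=O(\min(y^2,1))$ we get $\phi_h-\phi=O(h)$. For $|x|\ge2L$ we have $\phi_h(x)=O(hL/x^2)$. Therefore, by Proposition \ref{prop:local},
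\[
\sum_i|\phi_h(x_i)-\phi(x_i)|\le\sum_i\frac{ChL^2}{1+x_i^2}=ChL^2N^{-2/3}\im\tr G(E+\ii N^{-2/3})\prec hL^2\le N^{-\delta/20}\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:rig}} \emph{No outliers.} Fix a smooth $\phi$ with $\mathbf 1_{[-1,1]}\le\phi\le\mathbf 1_{[-2,2]}$. Let $|E|\ge2+LN^{-2/3}$, and take $Y$ from Lemma \ref{lem:count}. The following statements hold with very high probability. By Theorem \ref{thm:goe}(i), $\tr\phi(N^{2/3}(W-E))=0$, so $Y(W)\le1/4$. By Corollary \ref{cor:transfer}(i), $Y(H)\le1/2$. Hence $H$ has no eigenvalue within $N^{-2/3}$ of $E$. Since always $\|H\|\le N$, a union bound over $O(N^2)$ values of $E$ gives $\|H\|\le2+LN^{-2/3}$. As $\varepsilon$ is arbitrarily small,
\begin{equation}\label{upper}
(\|H\|-2)_+\prec N^{-2/3}\,.
\end{equation}

\emph{Eigenvalues near the edges.} Let $E=\pm2$, and choose $\phi$ in Lemma \ref{lem:count} with $\mathbf 1_{[-L/2,L/2]}\le\phi\le\mathbf 1_{[-L,L]}$. By Theorem \ref{thm:goe}(i), $Y(W)\ge cL^{3/2}\ge L$ with very high probability. Apply Corollary \ref{cor:transfer}(i) to $-Y$. It shows that, with very high probability, $H$ has at least $L-1$ eigenvalues within $LN^{-2/3}$ of $E$.

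Together with \eqref{upper} this gives, for every fixed $i\ge1$,
\[
\Big|\frac{\lambda_{i+1}+p}q-2\Big|+\Big|\frac{\lambda_{N-i+1}+p}q+2\Big|\prec N^{-2/3}\,,
\]
which is Theorem \ref{thm:rig}.\qed

\subsection{Proof of Theorem \ref{thm:univ}} For a symmetric matrix $M$, let $X_i^\pm(M)$ be the $i$-th largest eigenvalue of $N^{2/3}(\pm M-2)$, and let $X(M):=(X_i^\pm(M))_{i\le k}\in\R^{2k}$. By Theorem \ref{thm:goe}(ii) and symmetry, $X(W_0)$ is tight. It suffices to prove the theorem along subsequences on which $X(W_0)$ converges in law to some vector $X$. The coordinates of $X$ have no atoms.

We first note that $X(W)$ has the same limit. By interlacing, $N^{2/3}(\omega_i-2)\le N^{2/3}(\mu_i-2)$. By Theorem \ref{thm:goe}(ii) the two sides have the same limit law. The difference of their arctangents is thus nonnegative with mean $o(1)$, so by tightness their difference tends to $0$ in probability. The same holds at the lower edge.

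Next we compare $H$ with $W$. Fix $\mathbf s=(s_i^\pm)\in\R^{2k}$ and $t>0$. Choose functions $\phi_i^\pm$ as in Lemma \ref{lem:count}, with
\[
\mathbf 1_{[s_i^\pm,\,L-1]}(x)\le\phi_i^\pm(\pm x)\le\mathbf 1_{[s_i^\pm-t,\,L]}(x)\,,
\]
and let $Y_i^\pm$ be the corresponding observables at $E=\pm2$. Let $\vartheta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. For $M\in\{H,W\}$ we have $X_1^\pm(M)\le L-1$ with very high probability, by \eqref{upper} and Theorem \ref{thm:goe}(i). So Lemma \ref{lem:count} gives, with very high probability,
\[
\mathbf 1\big(X(M)\ge\mathbf s\big)\le\prod_{i,\pm}\vartheta\big(Y_i^\pm(M)-i+1\big)\le\mathbf 1\big(X(M)\ge\mathbf s-t\big)\,,
\]
where inequalities and shifts of vectors are coordinatewise. By Corollary \ref{cor:transfer}(ii), the expectations of the product for $M=H$ and $M=W$ differ by $o(1)$. Using this for $\mathbf s$ and for $\mathbf s+t$, we find
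\[
\PP\big(X(W)\ge\mathbf s+t\big)-o(1)\le\PP\big(X(H)\ge\mathbf s\big)\le\PP\big(X(W)\ge\mathbf s-t\big)+o(1)\,.
\]
Letting $N\to\infty$ and then $t\to0$ shows that $X(H)$ converges in law to $X$.

The two probabilities in Theorem \ref{thm:univ} are the values at $(-s_i,-r_i)_{i\le k}$ of the distribution functions of $(-X_i^+(M),X_i^-(M))_{i\le k}$, for $M=H$ and $M=W_0$. For $M=H$ this holds up to $o(1)$, since by Theorem \ref{thm:rig} the trivial eigenvalue $0$ is, with very high probability, not among the extreme ones. Both vectors converge in law to the same limit, whose distribution function is continuous. By P\'olya's theorem the distribution functions converge uniformly, and the proof is complete.\qed

\end{document}
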